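\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{nothm}{Theorem}
\newtheorem{nocor}[nothm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Sig}{\mathfrak S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\Prism}{\mathbf\Delta}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\sW}{{}^sW}
\newcommand{\BT}{\mathbf{BT}}
\newcommand{\Win}{\mathbf{Win}^{\nabla}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Hom}{Hom}
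\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}

\title[Breuil--Kisin classification over $p$-adic rings]{The relative Breuil--Kisin classification of $p$-divisible groups over an arbitrary $p$-adic ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and $R$ any $p$-adically complete and separated ring. Write $R=A/J$, where $A$ is a suitable $\delta$-ring, for instance a polynomial ring, and $J$ contains a distinguished element $E$. We show that $p$-divisible groups over $R$ are equivalent to windows with connection over one explicit ring, obtained from $A$ by adjoining $\vphi(J)/\vphi(E)$ and completing in the derived sense. This extends Kim's relative Breuil--Kisin classification, in which $J=(E)$. No smoothness, complete intersection or finiteness hypothesis is made on $R$. For $p>2$ we deduce the classification by Breuil modules over every $p$-adic ring. We also describe finite locally free group schemes, Zariski locally, by two-term complexes. An example shows that the completion cannot be replaced by the classical one, nor the complexes by their cokernels.
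\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classification of $p$-divisible groups is easiest to use when it involves a single ring, a finite projective module over it, and a few operators. The Breuil--Kisin classification over a $p$-adic discrete valuation ring \cite{Bre,Kis} is of this kind. So is its relative version, due to Kim \cite{Kim}. There $p>2$, the base is a formally smooth algebra $R=\Sig/(E)$ over such a valuation ring, with $\Sig=R_0[[u]]$, and the operators are a Frobenius and a connection.

A general ring has no comparable presentation. For instance, if an $\Fp$-algebra is the quotient of a prism by its distinguished ideal, then that ideal is $(p)$, so the algebra lifts to $\Z_p$ together with its Frobenius. In the introduction of \cite{ALB}, Ansch\"utz and Le~Bras ask for an extension of their prismatic Dieudonn\'e theory beyond quasi-syntomic rings. They also ask for a description of its objects by modules with Frobenius and connection over the envelope of a smooth presentation. This paper provides both, by extending Kim's classification to every $p$-adic ring and every prime.

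We state the results for the presentations that occur in practice; the precise assumptions are in \S\ref{ss:charts}. Let $A_0$ be a $p$-torsion free $\Z_p$-algebra with a Frobenius lift $\vphi$, such that $A_0/p$ locally has a finite $p$-basis. Let $A=A_0[X_i]$ be a polynomial ring in any set of variables, with $\vphi(X_i)=X_i^p$. Let $E\in A$ be either $p$, or a non-zero-divisor in $A$ and $A/p$ such that $\delta(E)$ is a unit modulo $(p,E)$. Let $R=A/J$ be a $p$-adic ring with $E\in J$. Every $p$-adic ring arises in this way: take $A=\Z_p[u][X_r]_{r\in R}$ and $E=p-u$, with $\vphi(u)=u^p$.

Adjoin to the $\delta$-ring $A$ elements $z_x$ for $x\in J$, subject to
\[
z_{x+y}=z_x+z_y,\qquad z_{ax}=\vphi(a)z_x,\qquad z_E=1 .
\]
Let $D$ be $H^0$ of the derived $(p,E)$-completion of the result. This is an ordinary ring, which need not be separated. It surjects onto $R$, and $x\mapsto z_x$ extends canonically to a divided Frobenius $\vphi_1$ on the kernel (Proposition~\ref{prop:frame}). Hence one can speak of windows $(P,Q,F,F_1)$ over $D$. A \emph{connection} on a window is a connection
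\[
\nabla:P\to P\otimes_D\Omega,\qquad \Omega=\big(W((R/p)_\perf)\otimes_A\Omega_A\big)^\wedge_p,
\]
which commutes with $F$. No integrability or nilpotence condition is imposed.

\begin{nothm}[Theorem~\ref{thm:main}]\label{intro:main}
For every prime $p$ and every $p$-adic ring $R=A/J$ as above, there is an exact equivalence $M$ from the category of $p$-divisible groups over $R$ to the category of windows with connection over $D$. It commutes with base change.
\end{nothm}

If $A=\Sig$ and $J=(E)$, then $D=\Sig$. After Cartier duality, Theorem~\ref{intro:main} then becomes \cite[Corollary~3]{Kim}, including the case $p=2$ (Example~\ref{exa:Kim}). For semiperfect rings, and for complete noetherian local rings with perfect residue field, however singular, the presentation can be chosen so that the connection may be omitted (Example~\ref{exa:noconn}). The classification by Breuil modules \cite[Theorem~1]{Kim} extends as well.

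\begin{nocor}[Corollary~\ref{cor:Breuil}]\label{intro:Breuil}
Let $S$ be $H^0$ of the derived $p$-completion of the divided power envelope of $J+pA\subset A$. If $p>2$ or $pR=0$, then $p$-divisible groups over $R$ are equivalent to windows with connection over $S\twoheadrightarrow R$.
\end{nocor}

Finite group schemes are handled by resolving them by $p$-divisible groups. By a theorem of Raynaud this is always possible Zariski locally.

\begin{nothm}[Theorem~\ref{thm:ff}]\label{intro:ff}
Finite locally free group schemes over $R$ that embed into a $p$-divisible group are equivalent to isogenies of windows with connection over $D$, taken up to quasi-isomorphism.
\end{nothm}

One might hope to replace $D$ by its separated quotient, and an isogeny by its cokernel as in \cite[Theorem~5]{Kim}. In this generality neither is possible.

\begin{nothm}[Theorem~\ref{thm:example}]\label{intro:example}
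There are a semiperfect $\Fp$-algebra and a homomorphism $\zeta:\Q_p/\Z_p\to\mu_{p^\infty}$ over it which is non-zero on $p$-torsion, such that $M(\zeta)$ vanishes modulo $p^n$ for every $n$.
\end{nothm}

We now compare these statements with earlier work. Kim's theorems rest on that of de~Jong \cite{dJ} in characteristic $p$. Complete regular local rings with perfect residue field were treated for all $p$ by Lau \cite{La3}. The closest result to ours is Lau's theory of divided Dieudonn\'e crystals \cite{La4}. It classifies $p$-divisible groups by windows with connection over the classically completed divided power envelope, provided that $R/p$ is $F$-finite and $F$-nilpotent, and that $p>2$ or $pR=0$. Lau leaves open whether the finiteness hypotheses are needed. By Corollary~\ref{intro:Breuil} they are not needed if the envelope is completed in the derived sense. By Theorem~\ref{intro:example} they cannot be dropped altogether for the classical completion. We do not determine exactly when the classical completion suffices.

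Ansch\"utz and Le~Bras \cite{ALB} classify $p$-divisible groups over quasi-syntomic rings by prismatic crystals. Over general bases there is a classification by vector bundles on a derived stack, due to Gardner and Madapusi \cite{GM}. There is another by the fpqc stack associated with displays over the sheared Witt vectors, due to Hoff and Lau \cite{HL}; its objects are modules over one ring when $R_{\mathrm{red}}$ is perfect. Madapusi and Mondal \cite{MM} extend \cite{GM} to finite group schemes. They translate it into modules over a sheaf of classical rings when $R$ is quasi-syntomic or satisfies Lau's finiteness hypotheses, and into Breuil--Kisin modules for certain quotients of prisms. What is new here is the description by modules with connection over one ring, with no hypothesis on $R$. Of the results in this paragraph, our proof uses only \cite{ALB}.

The proof has three steps. First, when the base is ind-smooth over $A/E$, we show that the descent datum of a prismatic Dieudonn\'e crystal amounts to a connection. Secondly, we resolve $R$ by ind-smooth algebras that are henselian over $R$, and lift both $p$-divisible groups and windows with connection along the resolution. This defines $M$ and shows that it is full and essentially surjective. Thirdly, we prove faithfulness, by reducing to homomorphisms $\Q_p/\Z_p\to\mu_{p^\infty}$ and mapping $D$ to a ring of sheared Witt vectors.

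Several devices are borrowed. The use of the smoothness of the stack of $p$-divisible groups to define a functor, and the encoding of a homomorphism by a unipotent automorphism, come from \cite{La2}; see also \cite{HL}. The henselian resolution follows Mathew's argument in \cite[Appendix~A]{EHKSY}. The contraction argument for descent data appears in special cases in \cite[\S5.2]{ALB} and \cite{Ito}. That connections satisfy Artin--Schreier equations is an observation of Vasiu \cite{Vas}, used in \cite[\S10]{Kim}. The operator $\gamma$ below is modelled on \cite[\S16]{BS1}, and sheared Witt vectors are taken from \cite{Dri,La5,BMV}. Theorem~\ref{intro:example} was suggested by Koblitz's ideal without divided powers \cite[\S3]{BO}.

We construct the frame $D$ in \S\ref{sec:setting} and study connections in \S\ref{sec:conn}. The ind-smooth case is the subject of \S\ref{sec:smooth}, and Theorem~\ref{intro:main} is proved in \S\ref{sec:main}. The other three statements are proved in \S\ref{sec:Breuil}, \S\ref{sec:ff} and \S\ref{sec:example}.

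\section{Settings and some commutative algebra}\label{sec:setting}

\subsection{Conventions}
Rings are commutative $\Z_{(p)}$-algebras, and group schemes are commutative. A ring is \emph{$p$-adic} if it is $p$-adically complete and separated. We write $\BT(R)$ for the category of $p$-divisible groups over $R$. For $\delta$-rings and prisms we follow \cite{BS1}; recall that $\delta(ab)=a^p\delta(b)+\vphi(b)\delta(a)$. A surjection of rings is \emph{henselian} if its kernel is a henselian ideal. Such surjections are stable under composition, and an ideal contained in a henselian ideal is henselian.

Given a finitely generated ideal $\m\subset A$, the word \emph{complete} means derived $\m$-complete \cite[Tag~091N]{Sta}. Complete modules are stable under kernels, cokernels, extensions and limits. A complete module $N$ with $N=\m N$ is zero (Nakayama's lemma), and a complete algebra is henselian along $\m$. The inclusion of complete modules has a left adjoint $N\mapsto N^\wedge=\wh N$, namely $H^0$ of the derived completion, and $\wh N/\m^r=N/\m^r$.

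Suppose that $A$ is a $\delta$-ring and $p\in\m$. If an $A$-algebra $C$ is complete then so is $W_2(C)$, being an extension of $C$ by $\vphi_*C$. Hence the completion of a $\delta$-$A$-algebra is a $\delta$-$A$-algebra, universal for maps to complete ones.

\subsection{Assumptions on presentations}\label{ss:charts}

\begin{defn}
A \emph{chart} is a $p$-torsion free $\delta$-ring $A$ with a non-zero-divisor $E\in A$ such that the following hold. Here and below $\m=(p,E)$.
\begin{itemize}
\item[(A1)] $\delta(E)$ is a unit modulo $\m$. Either $E$ is a non-zero-divisor modulo $p$, or $EA=pA$.
\item[(A2)] The Frobenius of $A/p$ is flat, and $L_{(A/p)/\Fp}\simeq\Omega_{A/p}$. The module $\Omega_{A/p}$ is a direct sum of finite projective submodules that are stable under
\[\vphi_\Omega:a\,db\mapsto a^p\big(b^{p-1}db+d\delta(b)\big).\]
\end{itemize}
A \emph{presentation} of a $p$-adic ring $R$ is a chart with an ideal $J\ni E$ and an isomorphism $A/J=R$. A morphism of presentations is a $\delta$-map that preserves $E$ and $J$.
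\end{defn}

Condition (A2) holds if $A/p$ locally has a finite $p$-basis \cite[Lemma~1.1.2]{dJ}. Both conditions are preserved when we adjoin any set of variables $X$ with $\vphi(X)=X^p$, or such a variable together with all its $p$-power roots. So the rings of the introduction are charts, and every $p$-adic ring has a presentation.

We put $\theta=\vphi(E)$ and $\bar A=A/E$. The ring $\bar A$ is either $p$-torsion free or killed by $p$, and both $(\wh A,E)$ and $(\wh A,\theta)$ are bounded prisms.

\subsection{The ring $D$}
Let $A'$ be a $\delta$-$A$-algebra and $J'\ni E$ an ideal of it. Let $D^\circ(A',J')$ be the universal $\delta$-$A'$-algebra that receives a $\vphi$-linear map $x\mapsto z_x$ from $J'$ with $z_E=1$. Put $D(A',J')=D^\circ(A',J')^\wedge$. Computing $z_{Ex}$ in two ways gives
\[\vphi(x)=\theta z_x\qquad(x\in J').\]
The formation of $D^\circ$ commutes with filtered colimits and with flat base change in $A'$.

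For $x\in J'$ define elements of $D(A',J')$ by $\gamma^0(x)=x$, $w_0(x)=z_x$, and
\[
\gamma^{n+1}(x)=\delta(\gamma^n(x))-\delta(E)w_n(x),\qquad w_{n+1}(x)=\theta^{p-1}\delta(w_n(x)).
\]
In any $\delta$-$A$-algebra, if $\vphi(y)=\theta w$ and $y'=\delta(y)-\delta(E)w$, then
\begin{equation}\label{eq:gamma}
\vphi(y')=\delta(\theta w)-\delta(\theta)\vphi(w)=\theta^p\delta(w),\qquad y^p+py'=E^pw .
\end{equation}
In particular $\vphi(\gamma^n(x))=\theta w_n(x)$ for all $n$.

\begin{lem}\label{lem:gamma}
For $x\in J'$, the elements $\gamma^n(x)$ with $n\geq1$ generate the same $\wh{A'}$-subalgebra of $D(A',J')$ as the elements $\delta^n(z_x)$ with $n\geq0$.
\end{lem}
\begin{proof}
Put $z=z_x$ and let $C_n$ be the subalgebra generated by $z,\dots,\delta^{n-1}z$. For $a\in\wh{A'}$ the map $\delta$ sends $a\delta^nz+C_n$ into $\vphi(a)\delta^{n+1}z+C_{n+1}$. By induction,
\[\gamma^{n+1}(x)\in\varepsilon_n\delta^nz+C_n,\qquad w_n(x)\in\eta_n\delta^nz+C_n,\]
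where $\varepsilon_0=-\delta(E)$, $\eta_0=1$, $\eta_{n+1}=\theta^{p-1}\vphi(\eta_n)$ and $\varepsilon_{n+1}=\vphi(\varepsilon_n)-\delta(E)\eta_{n+1}$. As $\theta\in\m$, every $\varepsilon_n$ is a unit. Hence $C_n$ is generated by $\gamma^1(x),\dots,\gamma^n(x)$.
\end{proof}

\subsection{Ind-smooth covers}
Fix a presentation $R=A/J$ and put $D=D(A,J)$. A \emph{cover} is an ind-smooth $\bar A$-algebra $B$ with a henselian surjection of $\bar A$-algebras $B\to R$. For a cover put
\[
A_B=A[X_y: y\in\ker(B\to R)]/(X_0),\qquad \vphi(X_y)=X_y^p.
\]
This is a chart, and $X_y\mapsto y$ defines a surjection $A_B\to B$. Let $J_B$ be its kernel and $D_B=D(A_B,J_B)$. The construction is functorial in $B$, and $X_y\mapsto0$ induces $D_B\to D$. The completion $\wh B$ is quasi-syntomic. It is $p$-torsion free unless $EA=pA$.

Let $A^{(n)}$ be the tensor product over $\Z_{(p)}$ of $n+1$ copies of $A_B$, with inclusions $p_0,\dots,p_n$. We view it as an $A$-algebra via $p_0$, and put $J^{(n)}=\ker(A^{(n)}\to B)$.

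\begin{prop}\label{prop:cover}
Let $B$ be a cover.
\begin{enumerate}
\item $D_B$ is $\m$-completely flat over $A$. In particular it is $\theta$-torsion free.
\item Among the complete $\theta$-torsion free $\delta$-$A^{(n)}$-algebras $C$ with $\vphi(J^{(n)})\subset\theta C$ there is an initial one, $D^{(n)}$. It is a quotient of $D(A^{(n)},J^{(n)})$, and $D^{(0)}=D_B$. The pair $(D^{(n)},\theta)$ is a bounded prism without $p$-torsion, and $D^{(n)}/p$ is $E$-adically complete and separated.
\item The ideal $I_B=\vphi^{-1}(\theta D_B)$ satisfies $D_B/I_B=\wh B$, and $D_B\to R/p$ is henselian.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We claim that $D^\circ(A_B,J_B)/\m^r$ is flat over $A/\m^r$ for all $r$. The pair $(A_B,J_B)$ is a filtered colimit of pairs $(A',J')$ with $A'=A[X_1,\dots,X_m]$ and $A'/J'$ smooth over $\bar A$, so it is enough to treat such a pair. The claim is local on $\Spec A'/\m$, since we may invert $f,\vphi(f),\vphi^2(f),\dots$ for any $f\in A'$.

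If $J'$ is the unit ideal then $\theta z_1=1$, and the ring in question is zero. Otherwise we may assume that $J'=(E,x_1,\dots,x_c)$, where the $x_i$ are part of a system of \'etale coordinates of $A'/E$ over $\bar A$. The only relations among these generators are the Koszul relations. So $D^\circ(A',J')$ is the $\delta$-$A'$-algebra with generators $z_i$ and relations $\theta z_i=\vphi(x_i)$. As $\vphi(x_i)\equiv x_i^p$ modulo $p$, the $\vphi(x_i)$ form a completely regular sequence relative to $A$. By \cite[Proposition~3.13]{BS1} for the prism $(\wh A,\theta)$, the derived version of this presentation has completely flat completion. Reduction modulo $\m^r$ proves the claim.

Since $\m$ is generated by a regular sequence, the claim shows that $C=\varprojlim D_B/\m^r$ is completely flat over $A$. The map $D_B\to C$ is bijective modulo $\m$, hence surjective. Its kernel vanishes modulo $\m$ because $\operatorname{Tor}_1^A(C,A/\m)=0$, so it is zero.

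(2) The cotangent complexes of $A^{(n)}/E$ and of $B$ over $\bar A$ are $p$-completely flat, and $A^{(n)}/E\to B$ is surjective. So $L_{B/(A^{(n)}/E)}[-1]$ is $p$-completely flat. Let $\Prism$ be the derived prismatic cohomology of $\wh B$ over the prism $(\wh{A^{(n)}},E)$. By the Hodge--Tate comparison \cite[Construction~7.6]{BS1}, $\Prism/E$ has an exhaustive filtration whose graded pieces are the divided powers of that flat module. Thus $\Prism/E$ is discrete and $p$-completely faithfully flat over $\wh B$.

In this situation \cite[Lemma~7.7]{BS1} says that the prisms $(C,E)$ over $\wh{A^{(n)}}$ with $J^{(n)}\subset EC$ have an initial object $C^{(n)}$, and that it is a retract of $\Prism$. The completion $D^{(n)}$ of $A^{(n)}\otimes_{\vphi,A^{(n)}}C^{(n)}$ is completely faithfully flat over $C^{(n)}$ by (A2). Hence $(D^{(n)},\theta)$ is a bounded prism \cite[Lemma~3.7]{BS1} with the required universal property, and $\vphi$ induces an injection $\wh B\to D^{(n)}/\theta$.

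If $EA\neq pA$ then $D^{(n)}/\theta$ is $p$-torsion free, so $(p,E)$ is a regular sequence in $D^{(n)}$. If $EA=pA$ then $\theta$ is $p$ times a unit. The last assertion follows in both cases. The image of $D(A^{(n)},J^{(n)})$ in $D^{(n)}$ lies in the category in which $D^{(n)}$ is initial, so it is everything. Finally, $D^{(0)}=D_B$ by (1).

(3) The ideal $I_B$ is complete and contains all $\gamma^n(x)$ with $x\in J_B$. By Lemma~\ref{lem:gamma} and Nakayama's lemma, $\wh B\to D_B/I_B$ is surjective. We have just seen that it is injective. For $y\in I_B$ we have $y^p\in\m D_B$, so $D_B\to B/p$ is henselian. So is $B/p\to R/p$.
\end{proof}

\subsection{The divided Frobenius}\label{ss:resolution}
For a set $Z$ with a map to $R$, let $\bar A[Z]^h$ be the henselization of the polynomial ring $\bar A[Z]$ along the kernel of its map to $R$. This is left adjoint to the forgetful functor from $\bar A$-algebras that are henselian over $R$ to sets over $R$. The associated bar construction is a simplicial cover
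\[B_\bullet\to R,\qquad B_0=\bar A[R]^h,\quad B_{n+1}=\bar A[B_n]^h .\]
It is functorial in the presentation. It is a resolution of $R$, because the underlying augmented simplicial set has an extra degeneracy. The complex $\wh B_\bullet$ is the derived $p$-completion of $B_\bullet$, so it is also a resolution of $R$. We abbreviate $A_{B_n},J_{B_n},D_{B_n},I_{B_n}$ to $A_n,J_n,D_n,I_n$.

\begin{prop}\label{prop:frame}
There is a unique pair consisting of an ideal $I\subset D$ with $D/I=A/J$ and a $\vphi$-linear map $\vphi_1:I\to D$, such that $\vphi_1(x)=z_x$ for $x\in J$ and, for all $y\in I$,
\[
\gamma(y):=\delta(y)-\delta(E)\vphi_1(y)\in I,\qquad \vphi_1(\gamma(y))=\theta^{p-1}\delta(\vphi_1(y)).
\]
It is functorial in the presentation. Moreover $D=\pi_0(D_\bullet)$ and $I=\pi_0(I_\bullet)$.
\end{prop}
\begin{proof}
The simplicial group $\ker(B_\bullet\to R)$ is connected, so $\pi_0(A_\bullet)=A$. As $\pi_1(B_\bullet)=0$, it follows that $\pi_0(J_\bullet)=J$. Therefore the complete $\delta$-ring $\pi_0(D_\bullet)$ has the universal property of $D$. Since $\wh B_\bullet$ resolves $R$, Proposition~\ref{prop:cover}(3) gives an exact sequence
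\[0\to\pi_0(I_\bullet)\to D\to R\to0.\]
Put $I=\pi_0(I_\bullet)$, and let $\vphi_1$ be induced by $\vphi/\theta:I_\bullet\to D_\bullet$. The stated properties hold in $D_0$ by \eqref{eq:gamma}, and hence in $D$.

For any pair as in the statement, the ideal is complete and contains the elements $\gamma^n(x)$ with $x\in J$, and $\vphi_1(\gamma^n(x))=w_n(x)$. By Lemma~\ref{lem:gamma} it is the smallest complete ideal containing these elements. The equalizer of two choices of $\vphi_1$ is such an ideal. This proves uniqueness.
\end{proof}

As $\vphi_1(E)=1$, we have $\vphi=\theta\vphi_1$ on $I$. Thus $(D,I,\vphi,\vphi_1)$ is a frame in the sense of \cite{La1}. So is $(D_B,I_B,\vphi,\vphi/\theta)$. The map $D_0\to D$ is a henselian surjection by Proposition~\ref{prop:cover}(3).

\section{Windows with connection}\label{sec:conn}

\subsection{Definitions and basic properties}
Everything in this subsection and the next applies to $D_B$ as well as to $D$, with $(A_B,J_B)$ in place of $(A,J)$.

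A \emph{window} over $D$ is a quadruple $\cP=(P,Q,F,F_1)$. Here $P$ is a finite projective $D$-module and $Q$ is a submodule, and there is a \emph{normal decomposition} $P=L_1\oplus L_0$ with $Q=L_1\oplus IL_0$. The maps $F:P\to P$ and $F_1:Q\to P$ are $\vphi$-linear, $F_1(ax)=\vphi_1(a)F(x)$ for $a\in I$ and $x\in P$, and $F_1(Q)$ generates $P$.

Then $F=\theta F_1$ on $Q$, and $F_1|_{L_1}\oplus F|_{L_0}$ linearizes to an isomorphism $\Psi:\vphi^*P\to P$. Conversely, every triple $(L_1,L_0,\Psi)$ comes from a unique window, and base change of windows is scalar extension of such triples \cite[\S2]{La1}. If $D$ is $\theta$-torsion free and $I=\vphi^{-1}(\theta D)$, then $Q=F^{-1}(\theta P)$ and $F_1=F/\theta$. In that case windows form a full subcategory of the pairs $(P,F)$.

Let $k$ be the colimit perfection of $A/(J+pA)$, let $W=W(k)$, and let $\iota:A\to W$ be the $\delta$-map lifting $A\to k$. Let $\Omega$ be the classical $p$-adic completion of $W\otimes_A\Omega_A$. It is $p$-torsion free by (A2). The action of $\vphi$ on $\Omega$ is divisible by $p$, and $\vphi/p$ lifts $\vphi_\Omega$. Hence the square-zero extension $W[\Omega]=W\oplus\Omega$ is a $\delta$-ring.

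The $\delta$-maps $\iota$ and $\iota+d$ from $A$ to $W[\Omega]$ send $\vphi(J)$ into $pW[\Omega]$, and send $\theta$ to $p$ times a unit. They therefore extend uniquely to $\delta$-maps on $D$. This gives a ring map $\iota:D\to W$ and a derivation $d:D\to\Omega$.

\begin{defn}
A \emph{connection} on a window $\cP$ is an additive map $\nabla:P\to P\otimes_D\Omega$ with
\[\nabla(ax)=a\nabla(x)+x\otimes da,\qquad \nabla\circ F=(F\otimes\vphi)\circ\nabla .\]
We write $\Win(D)$ for the category of windows with connection and horizontal morphisms.
\end{defn}

\subsection{Comparison of connections}
Let $C$ be a $\delta$-ring. A \emph{$\vphi$-module} is a $C$-module $H$ with a $\vphi$-linear endomorphism $\vphi_1$. We call it \emph{acyclic} if $1-U_0\otimes\vphi_1$ is bijective on $N\otimes_CH$ for every finite projective $C$-module $N$ with a $\vphi$-linear endomorphism $U_0$. Direct sums and extensions of acyclic modules are acyclic.

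\begin{lem}\label{lem:acyclic}
A $\vphi$-module $H$ is acyclic in each of the following cases.
\begin{itemize}
\item[(a)] Every element of $H$ is killed by a power of $\vphi_1$.
\item[(b)] $H=eH'$, where $e\in C$ and $H'$ is a $\vphi$-module which is killed by $p$ and is $e$-adically complete and separated.
\item[(c)] $H=\mathfrak nH'$, where $\mathfrak n$ is a henselian ideal in a $C/p$-algebra $k$, and $H'$ is a finite projective $k$-module with a Frobenius-linear endomorphism.
\end{itemize}
\end{lem}
\begin{proof}
Put $U=U_0\otimes\vphi_1$. In cases (a) and (b) the series $\sum U^j$ converges to an inverse of $1-U$. In case (c), after adding a summand on which $U=0$, we may assume that $N\otimes H'=k^r$. For $c\in\mathfrak n^{\oplus r}$ the equation $h-U(h)=c$ has the form $h_i-\sum_jb_{ij}h_j^p=c_i$, so it defines an \'etale $k$-algebra. Its solution $h=0$ modulo $\mathfrak n$ lifts uniquely.
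\end{proof}

A \emph{thickening} of $D$ consists of a $\delta$-ring $C$, an ideal $K\subset C$, and two $\delta$-maps $p_0,p_1:D\to C$ that agree modulo $K$. Viewing $C$ as a $D$-algebra via $p_0$, we require that $C$ and $K$ be complete, that $C$ have no $p$-torsion and no $\theta$-torsion, and that $\vphi(K)\subset\theta K$. Then $K$ is a $\vphi$-module for $\vphi_1=\vphi/\theta$. It lies in the Jacobson radical, as $y^p\in\m C$ for $y\in K$. Applying $\vphi$ to $p_1(E)-p_0(E)$ shows that $p_1(\theta)=\lambda\theta$ with $\lambda\in1+K$.

A \emph{$C$-connection} on a window $\cP$ is an $F$-equivariant $C$-linear map $p_1^*P\to p_0^*P$ that is the identity modulo $K$. For the thickening $(W[\Omega],\Omega,\iota,\iota+d)$ these are the maps $x\mapsto x+\nabla x$ attached to connections. A morphism of thickenings $(C,K)\to(C',K')$ is called \emph{acyclic} if the kernel and the cokernel of $K/p\to K'/p$ are acyclic.

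\begin{lem}\label{lem:compare}
An acyclic morphism $C\to C'$ induces a bijection from the $C$-connections on any window to its $C'$-connections. A morphism of windows respects given $C$-connections if and only if it respects the induced $C'$-connections.
\end{lem}
\begin{proof}
For windows $\cP$ and $\cP'$ put $N=\Hom_C(p_1^*P,p_0^*P')$. The linearization of $F$ is $F^\sharp=\Psi\circ(\theta\oplus1)$. For $g\in N$ put
\[\Phi(g)=(p_0^*F'^\sharp)\circ\vphi^*(g)\circ(p_1^*F^\sharp)^{-1}\in\theta^{-1}N.\]
Then $g$ is $F$-equivariant if and only if $\Phi(g)=g$. The map $U_0=\theta\Phi$ is a $\vphi$-linear endomorphism of $N$, and $\Phi$ restricts to $U=U_0\otimes\vphi_1$ on $KN=N\otimes K$. By hypothesis the map of complexes
\[
\big[N\otimes K\xrightarrow{1-U}N\otimes K\big]\longrightarrow\big[N\otimes K'\xrightarrow{1-U}N\otimes K'\big]
\]
is a quasi-isomorphism modulo $p$. All terms are $p$-torsion free and $p$-adically complete, so it is a quasi-isomorphism.

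Let $\cP'=\cP$, and choose $g_0\in N$ which lifts the identity and respects a normal decomposition. Then
\[\Phi(g_0)=(p_0^*\Psi)\circ\vphi^*(g_0)\circ(\lambda^{-1}\oplus1)\circ(p_1^*\Psi)^{-1}\]
lies in $N$ and lifts the identity. So $c=\Phi(g_0)-g_0$ lies in $N\otimes K$. The $C$-connections are the maps $g_0+h$ with $h\in N\otimes K$ and $(1-U)h=c$, and likewise over $C'$. This proves the first assertion. The failure of a morphism $\cP\to\cP'$ to respect $C$-connections is an element of $N\otimes K$ killed by $1-U$. This proves the second.
\end{proof}

\subsection{Special cases}
We return to $D=D(A,J)$.

\begin{cor}\label{cor:liftconn}
Let $B$ be a cover and $\cP$ a window over $D_B$. Connections on $\cP$ correspond bijectively to connections on its base change to $D$. A morphism of windows over $D_B$ is horizontal if and only if its base change to $D$ is.
\end{cor}
\begin{proof}
Write $k_B,W_B,\Omega_B$ for the objects $k,W,\Omega$ attached to $(A_B,J_B)$. We must show that $W_B[\Omega_B]\to W[\Omega]$ is an acyclic morphism of thickenings of $D_B$. The map $k_B\to k$ is a henselian surjection; let $\mathfrak n$ be its kernel. Then $\Omega_B/p\to\Omega/p$ is surjective, with kernel
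\[(\mathfrak n\otimes_A\Omega_{A/p})\oplus\bigoplus_{y\ne0} k_B\,dX_y .\]
The first summand is acyclic by (A2) and Lemma~\ref{lem:acyclic}(c). So is $\mathfrak n\,dX_y$. On $(k_B/\mathfrak n)\,dX_y$ we have $\vphi_1=0$, since $\vphi_\Omega(dX_y)=y^{p-1}dX_y$.
\end{proof}

\begin{exa}\label{exa:noconn}
Suppose that $\vphi_\Omega(\Omega_{A/p})\subset\mathfrak n\Omega_{A/p}$ for an ideal $\mathfrak n$ whose image in $R/p$ is henselian. The same argument shows that $W[\Omega]\to W$ is acyclic. So every window has a unique connection, and every morphism is horizontal. This applies to any semiperfect $\Fp$-algebra $R$, with $A=W(R^\flat)$ and $E=p$. It also applies to any complete noetherian local ring with perfect residue field $\kappa$ of characteristic $p$. Here we take $A=W(\kappa)[[x_1,\dots,x_d]]$ with $\vphi(x_i)=x_i^p$, map the $x_i$ to generators of the maximal ideal, and let $E\in J$ have constant term $p$.
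\end{exa}

\begin{exa}\label{exa:Kim}
As in \cite{Kim}, let $R_0$ be a $p$-adic flat $\Z_p$-algebra with a Frobenius lift, such that $R_0/p$ locally has a finite $p$-basis. Let $A=\Sig=R_0[[u]]$ with $\vphi(u)=u^p$, let $E$ be an Eisenstein polynomial with constant term $p$, and let $J=(E)$. Then $D=\Sig$. Windows over $\Sig$ are the same as quasi-Kisin modules $\mathfrak M$, via $P=\vphi^*\mathfrak M$; see \cite[\S4.1]{ALB}.

Consider the morphisms of thickenings
\[W[\Omega]\longrightarrow W[W\otimes_{R_0}\wh\Omega_{R_0}]\longleftarrow R_0[\wh\Omega_{R_0}],\]
where $u$ and $du$ are sent to $0$. Both are acyclic by Lemma~\ref{lem:acyclic}(a). So a connection on the window is the same as a connection on $\cM_0=P/uP$ over $R_0$ that commutes with $F$.

As Vasiu observed, such a connection is automatically integrable and topologically quasi-nilpotent. Indeed, its curvature commutes with $F$, the map $V=p(F^\sharp)^{-1}$ is integral, and $\vphi$ is divisible by $p^2$ on $2$-forms. So the curvature is divisible by every power of $p$. Moreover $\cM_0/p$ is an extension of the image of $V$ by the image of $F^\sharp$. Both are horizontal subquotients of $\vphi^*\cM_0/p$, which has zero $p$-curvature. Hence $\Win(\Sig)$ is Kim's category of Kisin $\Sig$-modules.
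\end{exa}

\section{Classification over an ind-smooth base}\label{sec:smooth}

\subsection{Review: prismatic Dieudonn\'e theory}
For a quasi-syntomic ring $T$, let $T_\Prism$ be the category of bounded prisms $(C,\mathcal I)$ with a map $T\to C/\mathcal I$. If $T$ is quasi-regular semiperfectoid, it has an initial object $(\Prism_T,(\xi))$, and $\vphi$ identifies $\Prism_T/\vphi^{-1}(\xi\Prism_T)$ with $T$. Thus $\Prism_T$ is a frame, with $\vphi_1=\vphi/\xi$. We write $\cM(G)$ for the prismatic Dieudonn\'e crystal of the Cartier dual $G^\vee$. It is a local $\mathcal{E}xt^1$ on $T_\Prism$, and it commutes with base change in $T$.

\begin{thm}[{\cite[\S4.1, \S4.3, Theorem~4.74]{ALB}}]\label{thm:ALB}
The functor $\cM$ from $\BT(T)$ to crystals in vector bundles on $T_\Prism$ with a $\vphi$-linear endomorphism is fully faithful. Let $T\to T'$ be a quasi-syntomic cover with $T'$ quasi-regular semiperfectoid. Then an object lies in the essential image if and only if its value on $\Prism_{T'}$ is a window. If $pT=0$, then $\Prism_{T'}=\Acris(T')$, and the value of $\cM(G)$ on it is naturally that of the crystalline Dieudonn\'e crystal $\mathbb D(G^\vee)$, compatibly with the Hodge filtrations.
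\end{thm}

\subsection{Descent data and connections}
Fix a cover $B$. In this subsection $I$, $k$, $W$ and $\Omega$ refer to $D_B$. The injection $\wh B\to D^{(n)}/\theta$ induced by $\vphi$ makes $(D^{(n)},\theta)$ an object of $\wh B_\Prism$.

\begin{thm}\label{thm:smooth}
Evaluation of $\cM(G)$ on $(D_B,\theta)$ induces an equivalence $M_B:\BT(\wh B)\to\Win(D_B)$. It commutes with base change in the cover and in the presentation.
\end{thm}

Let $K^{(n)}$ be the kernel of the map $D^{(n)}\to D_B$ induced by multiplication. Let $\rho:D^{(n)}\to W[\Omega^{\oplus n}]$ be the $\delta$-map with $\rho p_0=\iota$ and $\rho p_i=\iota+d_i$, where $d_i$ is $d$ followed by the $i$th inclusion. By the uniqueness in the universal property, $\rho(K^{(n)})\subset\Omega^{\oplus n}$.

\begin{lem}\label{lem:key}
The tuple $(D^{(n)},K^{(n)},p_0,p_n)$ is a thickening of $D_B$, and $\rho$ is acyclic.
\end{lem}
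\begin{proof}
Write $K=K^{(n)}$ and $\mathfrak d=\ker(A^{(n)}\to A_B)$. We have $D^{(n)}=D_B\oplus K$ and $J^{(n)}=p_0(J_B)+\mathfrak d$. The $\delta$-ideal $K$ contains $\gamma^j(t)$ and $w_j(t)$ for $t\in\mathfrak d$ and $j\geq0$. By Lemma~\ref{lem:gamma} and Proposition~\ref{prop:cover}(2), the $\gamma^j(t)$ generate $D^{(n)}/\m$ as a $D_B$-algebra. Hence they generate the ideal $K$ modulo $\m K$. The complete ideal $K\cap\vphi^{-1}(\theta K)$ contains them, so it equals $K$. Thus we have a thickening.

Let $K_1\subset K$ be the ideal generated by $pK$, $IK$, $K^2$ and the $\gamma^j(t)$ with $j\geq1$. It contains $\m K$. Since $\vphi(I+K)\subset\theta D^{(n)}$ and $w_j(t)\in\theta K$ for $j\geq1$, we have
\begin{equation}\label{eq:K1}
\vphi_1(K_1)\subset\m K.
\end{equation}
Moreover $\rho(K_1)\subset p\Omega^{\oplus n}$. Indeed, $\iota(I)\subset pW$ and $\rho(K^2)=0$, and the second formula in \eqref{eq:gamma} gives
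\[p\,\rho(\gamma^{j+1}(t))=\iota(E)^p\rho(w_j(t))\in p^p\Omega^{\oplus n}.\]
The $B/p$-module $K/K_1$ is generated by the image of $\mathfrak d$, and $\mathfrak d/\mathfrak d^2=\Omega_{A_B}^{\oplus n}$. We obtain maps
\[
(B/p\otimes\Omega_{A_B})^{\oplus n}\twoheadrightarrow K/K_1\longrightarrow(k\otimes\Omega_{A_B})^{\oplus n}=(\Omega/p)^{\oplus n}
\]
whose composite is induced by $B/p\to k$.

Every element of $k$ has a $p^m$th power in the image of $B/p$ for some $m$. So every element in the cokernel of the second map is killed by a power of $\vphi_1$. By flatness of $\Omega_{A_B/p}$, an element in the kernel of the second map is a sum of multiples of nilpotent elements of $B/p$. So it too is killed by a power of $\vphi_1$. By \eqref{eq:K1}, the kernel of $K/p\to(\Omega/p)^{\oplus n}$ is therefore an extension of a module as in Lemma~\ref{lem:acyclic}(a) by $E(K/p)$. The latter is acyclic by Lemma~\ref{lem:acyclic}(b).
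\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\emph{Step 1: crystals are descent data.} A morphism $(D^{(n)},\theta)\to(C,\mathcal I)$ in $\wh B_\Prism$ is the same as an $(n+1)$-tuple of $\delta$-maps $g_i:A_B\to C$ such that each $g_i\vphi$ lifts $A_B\to\wh B\to C/\mathcal I$. Indeed, $g_0(\theta)$ is then a distinguished element of $\mathcal I$, hence a generator \cite[Lemma~2.24]{BS1}, and Proposition~\ref{prop:cover}(2) applies. So $D^{(n)}$ is the coproduct of $n+1$ copies of $D_B$.

Put $A_\infty=\varinjlim_\vphi A_B$. Let $B_\infty$ and $D_\infty$ be the completed base changes of $B$ and $D_B$ along $A_B\to A_\infty$. By (A2), $\wh B\to B_\infty$ is a quasi-syntomic cover and $D_B\to D_\infty$ is completely faithfully flat. As $(\wh A_\infty,E)$ is a perfect prism, $B_\infty$ is quasi-regular semiperfectoid. For $(C,\mathcal I)\in(B_\infty)_\Prism$, the map $A_\infty\to C/\mathcal I$ lifts uniquely to a $\delta$-map into $C$ \cite[Lemma~4.8]{BS1}. Since $\vphi$ is bijective on $A_\infty$, the preceding description of morphisms shows that $D_\infty=\Prism_{B_\infty}$.

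Quasi-syntomic covers lift to flat covers of prisms \cite[Proposition~7.11]{BS1}. So $D_\infty$ covers the final object of $\wh B_\Prism$, and hence so does $D_B$. By flat descent \cite[Proposition~2.7]{BS2}, a crystal with a $\vphi$-linear endomorphism is the same as a pair $(P,F)$ over $D_B$ with an $F$-equivariant descent datum $\epsilon:p_1^*P\to p_0^*P$ over $D^{(1)}$. Note that $\epsilon$ is the identity modulo $K^{(1)}$.

\emph{Step 2: $(P,F,\epsilon)$ comes from $\BT(\wh B)$ if and only if $(P,F)$ is a window.} By Theorem~\ref{thm:ALB} we must show that $P$ is a window if and only if $P_\infty=P\otimes D_\infty$ is. One direction is base change.

Suppose that $P_\infty$ is a window. Its filtration $F^{-1}(\theta P_\infty)$ defines a direct summand of $(P/IP)\otimes B_\infty$. Put $B'=B_\infty\wh\otimes_{\wh B}B_\infty$. Over $\Prism_{B'}$ the map $\epsilon$ identifies the two pull-backs of $P_\infty$ compatibly with $F$, hence with their filtrations. The map $D^{(1)}\to\Prism_{B'}\to B'$ kills $K^{(1)}$, because $\vphi(K^{(1)})\subset\theta D^{(1)}$. So the two pull-backs of our summand to $(P/IP)\otimes B'$ are equal, and it descends to a direct summand of $P/IP$.

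Lift this summand and a complement to a decomposition $P=L_1\oplus L_0$. Over $D_\infty$ the map $F|_{L_1}$ is divisible by $\theta$, and $\theta^{-1}F|_{L_1}\oplus F|_{L_0}$ linearizes to an isomorphism. By faithful flatness the same holds over $D_B$.

\emph{Step 3: descent data are connections.} By Lemmas~\ref{lem:compare} and~\ref{lem:key}, base change along $\rho$ is an equivalence from windows with a $D^{(1)}$-connection $\epsilon$ to windows with a connection $\nabla$. It remains to see that every such $\epsilon$ satisfies the cocycle condition $p_{01}^*\epsilon\circ p_{12}^*\epsilon=p_{02}^*\epsilon$. Both sides are $D^{(2)}$-connections, so by the same lemmas we may compare them after applying $\rho$.

If $y\in K^{(1)}$ and $\rho(y)=\omega$, then
\[\rho p_{01}(y)=(\omega,0),\qquad\rho p_{12}(y)=(-\omega,\omega),\qquad\rho p_{02}(y)=(0,\omega).\]
To check this, compose with the projections and the sum map $\Omega^{\oplus2}\to\Omega$, and use that a $\delta$-map $D^{(1)}\to W[\Omega]$ is determined by its restriction to $A^{(1)}$. Hence, for $x\in P$, the two sides send $p_2(x)$ to
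\[p_0(x)+(\nabla x,0)+(-\nabla x,\nabla x)\qquad\text{and}\qquad p_0(x)+(0,\nabla x),\]
which are equal. Finally, $M_B$ commutes with base change because $\cM$ and $\rho$ do.
\end{proof}

\section{Classification over an arbitrary base}\label{sec:main}

\begin{thm}\label{thm:main}
Let $R=A/J$ be a presentation of a $p$-adic ring, and $D=D(A,J)$. There is an equivalence of additive categories $M:\BT(R)\to\Win(D)$ with the following properties.
\begin{enumerate}
\item It commutes with base change along morphisms of presentations.
\item If $R$ is quasi-syntomic and $(D,\theta)$ is a bounded prism, then the pair $(P,F)$ underlying $M(G)$ is the value of $\cM(G)$ on $(D,\theta)$.
\item A complex $0\to G'\to G\to G''\to0$ is exact if and only if the associated complex of $D$-modules is exact.
\end{enumerate}
\end{thm}

The proof occupies this section. We use the resolution of \S\ref{ss:resolution} and write $M_n$ for $M_{B_n}$. A bar denotes base change to $R$ or to $D$. For a morphism $f$ between two different summands of a direct sum, let $\alpha_f$ be the automorphism $1+f$ of the sum. If $f$ and $f'$ are composable and involve three different summands, then
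\begin{equation}\label{eq:comm}
\alpha_{f'}\alpha_f\alpha_{f'}^{-1}\alpha_f^{-1}=\alpha_{f'f}.
\end{equation}

\subsection{The functor on isomorphisms}

\begin{lem}\label{lem:BTlift}
\leavevmode
\begin{enumerate}
\item Every $p$-divisible group lifts along a henselian surjection $T'\to T$.
\item For surjections $T_1\to T\leftarrow T_2$ we have $\BT(T_1\times_TT_2)=\BT(T_1)\times_{\BT(T)}\BT(T_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Idempotents lift, so we may fix the height. The stack of truncated Barsotti--Tate groups of level $n$ is the quotient of a quasi-affine scheme by a general linear group, the torsor being that of bases of the affine algebra \cite[Proposition~1.8]{Wed}. These stacks and the truncation maps between them are smooth \cite[Th\'eor\`eme~4.4]{Ill}; see also \cite[\S1.3]{La2}.

Suppose that $G[p^n]$ has been lifted. Lift the finite projective module $\mathcal O(G[p^{n+1}])$ to $T'$. The structures of level $n+1$ on the lifted module, together with an identification of their truncation with the given lift, form a smooth quasi-affine $T'$-scheme. It has a $T$-point, which lies in an affine open subscheme because $T'\to T$ is surjective. Points of smooth affine schemes lift along henselian surjections \cite[Tag~07M7]{Sta}. We conclude by induction.

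(2) This holds for finite projective modules by Milnor patching, hence for finite locally free group schemes. Exactness of a short complex of such group schemes can be tested on fibres.
\end{proof}

By Lemma~\ref{lem:BTlift}(1), every object of $\BT(R)$ has the form $\bar G$ with $G\in\BT(\wh B_0)$. We put $M(\bar G)=\overline{M_0(G)}$. An \emph{edge} from $G$ to $G'$ is an object $X\in\BT(\wh B_1)$ with isomorphisms $d_1^*X\cong G$ and $d_0^*X\cong G'$. It induces an isomorphism $\beta_X:\bar G\cong\bar X\cong\bar G'$. In the same way $M_1(X)$ induces an isomorphism $m_X:M(\bar G)\to M(\bar G')$.

\begin{lem}
Every isomorphism $\beta:\bar G\to\bar G'$ is of the form $\beta_X$. If $X$ and $X'$ are consecutive edges and $X''$ is an edge with the same endpoints as their composite and $\beta_{X''}=\beta_{X'}\beta_X$, then $m_{X''}=m_{X'}m_X$.
\end{lem}
\begin{proof}
The map $\wh B_\bullet\to R$ is a trivial Kan fibration, so the maps
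\[
\wh B_1\to T_1:=\wh B_0\times_R\wh B_0,\qquad \wh B_2\to T_2:=(\wh B_1\times_{\wh B_0}\wh B_1)\times_{T_1}\wh B_1
\]
are surjective. They are henselian since $\wh B_n\to R/p$ is. By Lemma~\ref{lem:BTlift}, the triple $(G,G',\beta)$ defines an object over $T_1$, which lifts to an edge. Likewise $X$, $X'$ and $X''$ patch to an object over $T_2$, which lifts to some $Y\in\BT(\wh B_2)$. The three faces of $M_2(Y)$ are $M_1(X)$, $M_1(X')$ and $M_1(X'')$, compatibly at the vertices. This gives the relation.
\end{proof}

Taking $X'$ degenerate, we see that $M(\beta):=m_X$ depends only on $\beta=\beta_X$. So $M$ is a functor on the groupoid of $p$-divisible groups over $R$, and $M(\bar\beta)=\overline{M_0(\beta)}$ for isomorphisms $\beta$ over $\wh B_0$. It respects direct sums. On isomorphisms it has property (1) of Theorem~\ref{thm:main}, because the resolution is functorial. It has property (2), because $\cM$ commutes with base change along $\wh B_n\to R$.

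\subsection{Lifting windows}

\begin{lem}\label{lem:full}
Every object of $\Win(D)$ is isomorphic to some $M(\bar G)$. Every isomorphism $g:M(\bar G)\to M(\bar G')$ is of the form $M(\beta)$. For every morphism $h:M(\bar G)\to M(\bar G')$ there is a morphism $f:\bar G\to\bar G'$ with $M(\alpha_f)=\alpha_h$.
\end{lem}
\begin{proof}
Since $D_0\to D$ is a henselian surjection, any triple $(L_1,L_0,\Psi)$ lifts to $D_0$. The connection lifts by Corollary~\ref{cor:liftconn}. So the first assertion follows from Theorem~\ref{thm:smooth}.

Put $\cP=M_0(G)$ and $\cP'=M_0(G')$, and choose a triple $(L_1,L_0,\Psi)$ for $\cP$. The map $Q'\to\bar Q'$ is surjective because $I_0\to I$ is. So $g$ lifts to a map $\tilde g:P\to P'$ with $\tilde g(L_1)\subset Q'$. By Nakayama's lemma $\tilde g$ is bijective, and so is the induced map $P/Q\to P'/Q'$. Transported by $\tilde g$, the window $\cP'$ is given by a triple $(L_1,L_0,\Psi')$, where $\Psi'\equiv\Psi$ modulo $\ker(D_0\to D)$.

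By Proposition~\ref{prop:frame} this kernel is $d_0(\ker d_1)$. Let $s:D_0\to D_1$ be the degeneracy, and choose
\[\Xi\in\Hom(\vphi^*P,P)\otimes_{D_0,s}\ker d_1\quad\text{with}\quad d_0\Xi=\Psi'-\Psi.\]
The triple $(s^*L_1,s^*L_0,s^*\Psi+\Xi)$ defines a window $\mathcal X$ over $D_1$, with $d_1^*\mathcal X=\cP$ and $\tilde g:d_0^*\mathcal X\cong\cP'$. By Corollary~\ref{cor:liftconn} the connection of $\bar\cP$ lifts to $\mathcal X$, and both identifications are horizontal. By Theorem~\ref{thm:smooth} these data come from an edge $X$, and $m_X=g$. This proves the second assertion.

For the third, apply this construction to the automorphism $g=\alpha_h$ of $\bar\cP\oplus\bar\cP'$. We can take $\tilde g=\alpha_{\tilde h}$, where $\tilde h$ lifts $h$ and sends $Q$ into $Q'$. Then $\Psi'-\Psi$ lies in the block $\Hom(\vphi^*P,P')$, and we choose $\Xi$ in the same block. The inclusion $s^*\cP'\to\mathcal X$ and the projection $\mathcal X\to s^*\cP$ are now morphisms of windows. They are horizontal by Corollary~\ref{cor:liftconn}. So they come from maps $s^*G'\to X\to s^*G$, which restrict to the standard inclusion and projection at both ends of the edge. Hence $\beta_X$ commutes with the inclusion of $\bar G'$ and the projection onto $\bar G$. That is, $\beta_X=\alpha_f$ for some $f$.
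\end{proof}

\subsection{Faithfulness}\label{ss:faithful}
Let $T$ be a semiperfect $\Fp$-algebra and $T^\flat=\varprojlim_\vphi T$. Put $\fa=\ker(T^\flat\to T)$ and $\mathfrak j=\ker(W(T^\flat)\to T)$. Let $\wh W(\fa)$ be the ideal of Witt vectors whose entries lie in $\fa$ and tend to zero in $T^\flat=\varprojlim T^\flat/\vphi^n(\fa)$. The ring of sheared Witt vectors of $T$ is $\sW=W(T^\flat)/\wh W(\fa)$; see \cite[\S8]{La5}. We need only the following elementary properties.

The ideal $\wh W(\fa)$ is the limit over $n$ of the ideals of finitely supported Witt vectors with entries in $\fa/\vphi^n(\fa)$. The $n$th of these is killed by $p^n$. It is additively generated by the elements $V^i[a]$, so it is stable under $\delta$, because $\delta[a]=0$ and $\delta(Vx)=x-p^{p-2}V(x^p)$. Hence $\sW$ is a derived $p$-complete $\delta$-ring.

We have $\mathfrak j=\wh W(\fa)+VW(T^\flat)$ and $\wh W(\fa)\cap VW(T^\flat)=V\wh W(\fa)$. So there is a $\vphi$-linear map
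\[v:\mathfrak j\to\sW,\qquad v([a]+Vx)=x\quad(a\in\fa),\]
with $v(p)=1$. It follows that $\vphi=pv$ on $\mathfrak j$. In particular $\sW$ is complete for every finitely generated ideal contained in $\mathfrak j$.

Put $T_0=\Fp[q^{1/p^\infty}]/(q-1)$. A homomorphism $\zeta:\Q_p/\Z_p\to\mu_{p^\infty}$ over an $\Fp$-algebra is the same as a ring map from $T_0$. On Dieudonn\'e modules over $\Acris(T_0)$, the universal $\zeta$ acts as multiplication by $\log[q]$, up to a unit \cite[Lemma~3.5.1, \S4.2]{SW}. By \cite[Corollary~2.39]{BS1}, $\Acris(T_0)$ is the completion of the $\delta$-ring obtained by adjoining $\vphi(q-1)/p$ to $\Z_{(p)}[q^{1/p^\infty}]$, where we identify $q$ with $[q]$.

So a homomorphism $\zeta$ over $T$ defines a unique $\delta$-map
\[\sigma:\Acris(T_0)\to\sW,\qquad q^{1/p^n}\mapsto[q^{1/p^n}],\quad\vphi(q-1)/p\mapsto v([q]-1).\]
By completeness it extends the natural map on $W(T_0^\flat)$. By $\vphi$-linearity of $v$, it sends $\vphi(x)/p$ to $v(x)$ for every $x$ in the ideal $(p,q-1)$ of $W(T_0^\flat)$.

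\begin{lem}\label{lem:log}
If $\sigma(\log[q])=0$ then $\zeta=0$.
\end{lem}
\begin{proof}
Let $\mathrm{AH}(X)=\exp(\sum_{n\geq0}X^{p^n}/p^n)$ be the Artin--Hasse series. Write $q=\mathrm{AH}(a)$ in $T_0^\flat$, where $a$ is a unit multiple of $q-1$. Then $[q]$ is the $p$-adic limit of $\mathrm{AH}([a^{1/p^n}])^{p^n}$. Taking logarithms gives the standard formula
\[\log[q]=\sum_{n\geq0}p^n[a^{1/p^n}]+\sum_{n\geq1}[a]^{p^n}/p^n.\]
Put $z=\vphi([a])/p$. The second sum is $\sum_{n\geq1}p^{p^{n-1}-n}z^{p^{n-1}}$, which is a multiple of $z$ in $\Acris(T_0)$. It is killed by $\sigma$, since $\sigma(z)=v([a])=0$. The first sum is the Witt vector $(a,a,a,\dots)$. Its image lies in $\wh W(\fa)$ only if $a$ maps to $0$ in $T^\flat$. Then $q$ maps to $1$ in $T^\flat$, which means that $\zeta=0$.
\end{proof}

\begin{prop}\label{prop:faithful}
If $\beta$ is an automorphism of $G\in\BT(R)$ with $M(\beta)=1$, then $\beta=1$.
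\end{prop}
\begin{proof}
By rigidity \cite[Lemma~1.1.3]{Kat} it suffices to prove that $\beta=1$ over $R/p$. Let $R'$ be the $R/p$-algebra that carries the universal pair of homomorphisms $x:\Q_p/\Z_p\to G$ and $y:G\to\mu_{p^\infty}$. Its spectrum is $\varprojlim(G[p^n]\times G^\vee[p^n])_{R/p}$, which is faithfully flat over each term. By Cartier duality it suffices to show that $\zeta=y(\beta-1)x$ vanishes.

Put $A''=A[q^{1/p^\infty}]$ and $J''=(p,E,q-1)$. Then $\zeta$ defines a map $A''/J''\to R'$. Adjoining variables to $A''$, we get a presentation $R'=A'/J'$ which receives morphisms from $(A,J)$ and from $(A'',J'')$. Write $D'$ and $D''$ for the associated rings.

Over $R'$, the automorphisms of $\Q_p/\Z_p\oplus G\oplus\mu_{p^\infty}$ that are killed by $M$ form a normal subgroup containing $1\oplus\beta\oplus1$. Taking the commutator with $\alpha_x$ shows that it contains $\alpha_{(\beta-1)x}$. By \eqref{eq:comm} it contains $\alpha_\zeta$. So $M(\alpha_\zeta)=1$ over $D'$.

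We now compute $M(\alpha_\zeta)$ over $D''$. Applying $\delta$ to $p=\theta z_p$ shows that $z_p$ is a unit, and the same argument works with the roles of $E$ and $p$ exchanged. Hence $D''$ does not change if we use $p$ in place of $E$ and rescale the $z_x$. Since $J''$ is generated by a regular sequence beginning with $p$, it follows from \cite[Corollary~2.39]{BS1} that $D''$ is a $p$-torsion free completed divided power envelope. The ring $A''/J''$ is quasi-syntomic, so property (2) applies. It shows that the off-diagonal entry of $M(\alpha_\zeta)$ is a unit times the image of $\log[q]$ under the natural map $\Acris(T_0)\to D''$. Therefore $\log[q]$ maps to $0$ in $D'$.

Put $T=R'\otimes_{A'}(A'/p)_\perf$. This ring is semiperfect, and it is faithfully flat over $R'$ by (A2). The map $(A'/p)_\perf\to T^\flat$ induces a $\delta$-map $A'\to W(T^\flat)$ that sends $J'$ into $\mathfrak j$. The element $v(E)$ is a unit, as it is represented by a Witt vector whose initial entry is the image of $\delta(E)$. So $z_x\mapsto v(x)/v(E)$ defines a $\delta$-map $D'\to\sW$.

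The composite $\Acris(T_0)\to D'\to\sW$ sends $\vphi(q-1)/p$ to the image of $z_{q-1}/z_p$, which is $v([q]-1)$. So it equals $\sigma$. By Lemma~\ref{lem:log}, $\zeta$ vanishes over $T$, and hence over $R'$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:full} and Proposition~\ref{prop:faithful}, $M$ is an equivalence of groupoids. Moreover, for each morphism $h:M(G)\to M(G')$ there is a unique $\mathbb G(h):G\to G'$ with $M(\alpha_{\mathbb G(h)})=\alpha_h$.

The map $\mathbb G$ is additive because $\alpha_{h+h'}=\alpha_h\alpha_{h'}$, and it respects composition by \eqref{eq:comm}. It agrees with $M_0^{-1}$ on morphisms defined over $D_0$, such as identities and the structure maps of direct sums. For an isomorphism $\beta$, conjugating $\alpha_{\mathrm{id}}$ by $1\oplus\beta$ shows that $\mathbb G(M(\beta))=\beta$. Clearly $\mathbb G$ is injective on morphisms. It is surjective, because any $f$ is a matrix entry of the automorphism $\alpha_f$.

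We extend $M$ to all morphisms as the inverse of $\mathbb G$. This is an equivalence of additive categories. Since $M(\alpha_f)=\alpha_{M(f)}$, properties (1) and (2) pass from isomorphisms to all morphisms.

Both conditions in (3) can be tested at the geometric closed points $R\to\kappa$, because $I$ lies in the Jacobson radical of $D$. Such a point gives a morphism of presentations $(A,J)\to(W(\kappa),(p))$. By (1) and (2) we are reduced to classical Dieudonn\'e theory over $\kappa$.\qed

\section{Breuil modules}\label{sec:Breuil}
Divided powers are always required to be compatible with those on $(p)$.

\begin{prop}\label{prop:PD}
Let $R=A/J$ be a presentation with $E=p$. Then $D(A,J)$ is the completion $\mathcal D^\wedge$ of the divided power envelope $\mathcal D$ of $J\subset A$.
\end{prop}
\begin{proof}
Let $\mathcal D_n$ be the divided power envelope of $J_n\subset A_n$, and $\mathcal I_n$ its divided power ideal. The ring $D_n$ is $p$-torsion free, and $I_n=\vphi^{-1}(pD_n)$ has divided powers by \cite[Lemma~2.35]{BS1}. This gives a map $\mathcal D_n\to D_n$. It is bijective modulo $p$: the reductions in the proof of Proposition~\ref{prop:cover}(1) lead to an ideal generated by a regular sequence, where \cite[Corollary~2.39]{BS1} applies. As in that proof it follows that $\mathcal D_n^\wedge=D_n$.

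Since $\mathcal D_\bullet/\mathcal I_\bullet=B_\bullet$ and $\pi_1(B_\bullet)=0$, the group $\pi_0(\mathcal I_\bullet)$ is an ideal of $\pi_0(\mathcal D_\bullet)$. It inherits divided powers, and the resulting pair has the universal property of $\mathcal D$. Completion is right exact, so $\mathcal D^\wedge=\pi_0(D_\bullet)=D$.
\end{proof}

Now let $R=A/J$ be any presentation. Replacing $E$ by $p$ and $J$ by $J+pA$ gives a presentation of $R/p$. Let $(S,I,\vphi,\vphi_1)$ be its frame. By Proposition~\ref{prop:PD}, the divided powers on $pR$ give a surjection $S\to R$. Let $\Fil^1S\subset I$ be its kernel. A \emph{Breuil module} is a window with connection over the frame $(S,\Fil^1S,\vphi,\vphi_1)$. For $A=\Sig$ and $J=(E)$, this frame is the one used in \cite[\S3.3]{Kim}.

\begin{cor}\label{cor:Breuil}
If $p>2$ or $pR=0$, then $\BT(R)$ is equivalent to the category of Breuil modules.
\end{cor}
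\begin{proof}
For $pR=0$ this is Theorem~\ref{thm:main}, so let $p>2$. A Breuil module is the same as an object $\cP$ of $\Win(S)$, for the frame with ideal $I$, together with a direct summand of $P\otimes_SR$ that lifts $Q/IP$. Indeed, the extra datum is precisely a submodule $L_1\oplus\Fil^1S\cdot L_0\subset Q$ for some normal decomposition.

For $G\in\BT(R/p)$ and $\cP=M(G)$ there is a natural isomorphism $P\otimes_SR\cong\mathbb D(G^\vee)(R)$, under which $Q/IP$ is the Hodge filtration. To see this, note that for $X\in\BT(B_n)$ the module underlying $M_n(X)$ is $\mathbb D(X^\vee)(D_n)$. This follows from Theorem~\ref{thm:ALB} by descent from the ring $D_\infty$ in the proof of Theorem~\ref{thm:smooth}. The maps $D_n\to R$ respect divided powers, and $\mathbb D$ commutes with base change. So the case $n=0$ gives the isomorphism, and the case $n=1$ shows that it is compatible with isomorphisms of $p$-divisible groups. Using $\alpha_f$, it is compatible with all morphisms.

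For $p>2$ the divided powers on $pR/p^nR$ are nilpotent. By the Grothendieck--Messing theorem \cite[V, Theorem~1.6]{Mes}, $\BT(R)$ is therefore the category of objects $G\in\BT(R/p)$ with a lift of the Hodge filtration to a direct summand of $\mathbb D(G^\vee)(R)$. The corollary now follows from Theorem~\ref{thm:main} for $R/p$.
\end{proof}

\section{Finite locally free group schemes}\label{sec:ff}
Let $R=A/J$ be a presentation, for any $p$. An \emph{isogeny} in $\Win(D)$ is a morphism $\partial:\cP^0\to\cP^1$ for which there is a morphism $\partial'$ with $\partial\partial'=p^n$ and $\partial'\partial=p^n$ for some $n$. Isogenies, viewed as two-term complexes, form a category. A morphism in it is a \emph{quasi-isomorphism} if it is one on the underlying complexes of $D$-modules.

\begin{thm}\label{thm:ff}
The functor $\partial\mapsto\ker M^{-1}(\partial)$ induces an equivalence from the category of isogenies in $\Win(D)$, with quasi-isomorphisms inverted, to the category of finite locally free group schemes over $R$ that admit a closed embedding into a $p$-divisible group.
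\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, isogenies in $\Win(D)$ correspond to isogenies of $p$-divisible groups. These are the same as pairs $(H\subset G)$ with $H$ finite locally free. A morphism of isogenies of $p$-divisible groups is an isomorphism on kernels if and only if its cone is a short exact sequence. By Theorem~\ref{thm:main}(3), the quasi-isomorphisms are thus the morphisms of pairs that are isomorphisms on $H$.

Let $\Theta$ be a functor on pairs that inverts these morphisms. We must show that it factors uniquely through $(H\subset G)\mapsto H$. Given two pairs and a homomorphism $f:H\to H'$, embed $H$ into $G\times G'$ by $(1,f)$. The projections are morphisms of pairs
\[(H\subset G)\xleftarrow{\ \pi\ }(H\subset G\times G')\xrightarrow{\ \pi'\ }(H'\subset G'),\]
and $\pi$ is a quasi-isomorphism. We are forced to send $f$ to $\Theta(\pi')\Theta(\pi)^{-1}$. This respects composition, as one sees by embedding $H$ into $G\times G'\times G''$. If $f$ extends to $g:G\to G'$, then $(1,g)$ is a section of $\pi$, so the formula gives $\Theta(g)$.
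\end{proof}

By Raynaud's theorem \cite[Th\'eor\`eme~3.1.1]{BBM}, every finite locally free group scheme of $p$-power order embeds into a $p$-divisible group Zariski locally on $\Spf R$. The presentation $\Z_p[u][X_r]_{r\in R}\to R$ is functorial in $R$. With this choice, the Zariski stack associated with the categories of Theorem~\ref{thm:ff} is therefore the stack of all such group schemes.

\section{The role of the derived completion}\label{sec:example}
For a semiperfect $\Fp$-algebra $T$ we use the notation of \S\ref{ss:faithful} and the presentation $T=W(T^\flat)/\mathfrak j$ with $E=p$. Write $D(T)$ for its frame. By Proposition~\ref{prop:PD}, the separated quotient of $D(T)$ is the usual ring $\Acris(T)$.

\begin{lem}\label{lem:kill}
Let $x\in W(T^\flat)$ have all its entries in $\fa$, and let $m\geq1$. There is an injective map $T\to T'$ of semiperfect rings such that $x$ maps into $p^mD(T')$.
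\end{lem}
\begin{proof}
Put $r=p^{m+1}-1$. Take variables $y_{ik}$ for $1\leq i\leq r$ and $0\leq k\leq m$, and let $\mathfrak n\subset\Fp[y]$ be the ideal they generate. Put
\[s_i=\prod_ky_{ik},\qquad \sum_i[s_i]=(c_0,c_1,\dots),\qquad f=c_0c_1\cdots c_m.\]

We first show that $f^{p^e-1}\notin\mathfrak n^{[p^e]}$ for all $e\geq1$, where brackets denote Frobenius powers. In $\Z[s]/(s_1^2,\dots,s_r^2)$ we have $c_j=\lambda_j\Sigma_{p^j}$ for $j\leq m$, where $\lambda_j\in\Z$, $\lambda_0=1$, and $\Sigma_d$ is the $d$th elementary symmetric polynomial. For $j\geq1$ the ghost equation reads $\sum_{l\leq j}p^lc_l^{p^{j-l}}=0$. Now $p^l\Sigma_{p^l}^{p^{j-l}}$ is $\Sigma_{p^j}$ times an integer of valuation $l+(p^{j-l}-1)/(p-1)$. This valuation is $j$ for $l=j-1$ and $l=j$, and is larger otherwise. By induction every $\lambda_j$ is prime to $p$.

The sum $r=\sum_j(p-1)p^j$ involves no carries in base $p$. Hence the square-free monomial $s_1\cdots s_r=\prod y_{ik}$ occurs in $f^{p-1}$ with a coefficient prime to $p$. This is the case $e=1$. The general case follows by induction, because $f^{p^{e+1}-1}=(f^{p^e-1})^pf^{p-1}$ and, by flatness of Frobenius,
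\[\big(\mathfrak n^{[p^{e+1}]}:(f^{p^e-1})^p\big)=\big(\mathfrak n^{[p^e]}:f^{p^e-1}\big)^{[p]}\subset\mathfrak n^{[p]}.\]

Put $U'=\Fp[y]_\perf/\mathfrak n\Fp[y]_\perf$ and $U=\varinjlim U_e$, where
\[U_e=\Fp[C_0^{1/p^e},\dots,C_m^{1/p^e}]/(C_0,\dots,C_m).\]
Map $U$ to $U'$ by $C_j^{1/p^e}\mapsto c_j^{1/p^e}$. We have shown that the socle of the artinian Gorenstein ring $U_e$ survives in $U'$. So $U_e\to U'$ is injective, and it splits as a map of modules because $U_e$ is self-injective. Passing to the colimit, $U\to U'$ is universally injective.

Map $U$ to $T$ by the first $m+1$ entries of $Vx$, and put $T'=T\otimes_UU'$. This ring is semiperfect and contains $T$. In $W(T'^\flat)$ we have $Vx=\sum_i[s_i]+p^{m+1}b$ for some $b$, and each $[y_{ik}]$ maps to $0$ in $T'$. Applying $\vphi_1$ gives
\[x=p^m\sum_i\prod_k\vphi_1([y_{ik}])+p^m\vphi(b)\quad\text{in }D(T').\qedhere\]
\end{proof}

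\begin{thm}\label{thm:example}
There are a semiperfect $\Fp$-algebra $T$ and a homomorphism $\zeta:\Q_p/\Z_p\to\mu_{p^\infty}$ over $T$, non-zero on $p$-torsion, such that $M(\zeta)$ vanishes modulo $\bigcap_np^nD(T)$.
\end{thm}
\begin{proof}
Start from the universal $\zeta$ over $T_0$, and let $x=[q]-1$. Its entries lie in $\fa$, because it maps to $0$ in $W(T_0)$. Apply Lemma~\ref{lem:kill} successively for $m=1,2,\dots$, and let $T$ be the colimit. As $T_0\to T$ is injective, $q^{1/p}\neq1$ in $T$, so $\zeta$ is non-zero on $p$-torsion.

By construction $[q]=1$ in $\Acris(T)$. The map $\Acris(T_0)\to\Acris(T)$ is continuous and respects divided powers, so it kills $\log[q]$. By Theorem~\ref{thm:main}(1) and (2), $M(\zeta)$ is multiplication by a unit times $\log[q]$. The theorem follows.
\end{proof}

Thus the functor to windows over the separated quotient of $D$ is not faithful in general. Moreover, $\zeta$ gives a morphism between the isogenies $p$ of $M(\Q_p/\Z_p)$ and of $M(\mu_{p^\infty})$. Under Theorem~\ref{thm:ff} it corresponds to a non-zero map $\Z/p\to\mu_p$. Yet it induces zero on the cokernels $P/pP$, and on $Q/pQ$ since $p^2P\subset pQ$. So an isogeny cannot be replaced by its cokernel either.

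\end{document}
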